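# Limits on the determination of the real slope in the Coulomb interference region of pp and p$\bar{\rm p}$ scattering

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find how accurately elastic data can determine the slope $B_R$ of the real nuclear amplitude when no parametrization is imposed. The calculation uses the eikonal description, to all orders in $\alpha$ and with the proton form factor. We show that a $t$-dependent change of the nuclear phase can be compensated so that $d\sigma/dt$ changes only at order $\alpha^2$. For unitary short-range amplitudes and integrated luminosity $L$, the smallest attainable worst-case error on $\rho B_R$ is, in hadronic units and up to powers of $\ln\alpha$,

$$\min\Big\{1,\ \alpha+\frac{1}{\alpha^2\sqrt{L(\rho^2+\alpha)}}\Big\}.$$

We prove both the lower and the upper bound.

For the forward parameters of pp scattering at 13 TeV we construct two unitary amplitudes, with $B_R\simeq 2B_I$ and $B_R\simeq0$, only the first of which has a real zero near the origin. Telling them apart requires more than $6\ {\rm pb}^{-1}$, over $10^4$ times the ATLAS sample in the interference region.

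## I. Introduction

Interference with photon exchange has been used from the ISR to the LHC to measure the ratio $\rho$ of the real and imaginary parts of the forward nuclear amplitude. The $t$ dependence of the real part is also of interest, since Martin's theorem [1] leads one to expect a zero close to the origin.

The relative phase of the two interactions was calculated by West and Yennie [2], and in the eikonal description by Cahn [3] and by Kundrát and Lokajíček [4]. Treatments to all orders in $\alpha$ now exist [5–7]. These works give the cross section when the nuclear amplitude is known. Our subject is the inverse problem.

Kendi, Ferreira and Kodama [8] allowed different slopes $B_R$ and $B_I$ in the real and imaginary parts. Their fits between 19 and 1800 GeV showed a long valley of $\chi^2$, with $B_R$ practically free, and they looked to RHIC and the LHC for data able to remove it. Later analyses with specific analytical forms place the real zero near $0.04\ {\rm GeV}^2$ at 7 and 8 TeV [9], and near $0.2\ {\rm GeV}^2$ at 13 TeV, where $B_R=25.87\pm1.17\ {\rm GeV}^{-2}$ is obtained from the ATLAS data [10]. On the other hand, very different phases can fit the same data [4, 11], and the phase has been described as almost arbitrary [6]. To our knowledge, no earlier work establishes how much information about it an experiment can contain.

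Here we answer this question for the real slope, with a bound that holds for every method of analysis and a method that attains it up to logarithms. Our starting point is old. Without the Coulomb force, the amplitude can be multiplied by a $t$-dependent phase [12], and its complex zeros can be conjugated [13]. The new observation is that the Coulomb force does not remove this freedom at first order in $\alpha$. The statistical tools are also standard: Le Cam's two-point argument [14] and weights biorthogonal to a Müntz system [15].

Sec. II describes the amplitudes and states the general results. Sec. III applies them to the ISR fits of Ref. [8] and to the LHC. Sec. IV contains remarks and conclusions, and the Appendix contains the proofs.

## II. Low $|t|$ region and the nuclear phase

### A. Description of the amplitudes and of the data

Let $x=|t|=q^2$, and let $\eta=+\alpha$ for pp and $\eta=-\alpha$ for p$\bar{\rm p}$. All functions of the impact parameter are radial. We write

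$$\hat\varphi(x)=2\pi\int_0^\infty b\,db\,J_0(qb)\,\varphi(b),\qquad \mathcal T\varphi=\frac{i\hat\varphi}{2\pi},\qquad \pi\int_0^\infty|\mathcal T\varphi|^2dx=\|\varphi\|_2^2 . \tag{2.1}$$

The nuclear amplitude is $F^N=\mathcal T\Gamma$, and unitarity requires $|S|\le1$, where $S=1-\Gamma$. As usual $\sigma=4\pi\,{\rm Im}F^N(0)$ and $\rho={\rm Re}F^N(0)/{\rm Im}F^N(0)$. The slopes $B_R$ and $B_I$ are the values of $-2\,d\ln|{\rm Re}F^N|/dx$ and $-2\,d\ln{\rm Im}F^N/dx$ at $x=0$. We shall study

$$\kappa\equiv\rho B_R=-\frac{2\,{\rm Re}\,F^{N\prime}(0)}{{\rm Im}F^N(0)}=-\frac{{\rm Im}\int b^2\,\Gamma\,d^2b}{2\,{\rm Re}\int\Gamma\,d^2b}. \tag{2.2}$$

The Coulomb eikonal is $\chi=\eta u$, with $\nabla^2u=4\pi f$. Here $\hat f$ is the square of the dipole form factor:

$$\hat f=(1+x/\Lambda^2)^{-4},\qquad f=\frac{\Lambda^2}{96\pi}(\Lambda b)^3K_3(\Lambda b),\qquad\Lambda^2=0.71\ {\rm GeV}^2 .$$

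If $Q(b)\le1$ is the integral of $f$ over the disc of radius $b$, then

$$u'=\frac{2Q}{b},\qquad u=2\ln\frac b{b_0}+v,\qquad v=2\int_b^\infty(1-Q)\frac{db'}{b'} . \tag{2.3}$$

The constant $b_0$ fixes only an unobservable overall phase. For $x>0$ the complete amplitude [3, 6] and the cross section are

$$F=-\mathcal T\big[e^{i\chi}S\big],\qquad \frac{d\sigma}{dt}=\pi|F|^2 , \tag{2.4}$$

with the transform understood as a distribution.

The nuclear force has short range: $|\Gamma|\le Me^{-\mu b}$, with fixed $M\ge1$ and $0<\mu<\Lambda$. A natural choice is $\mu=2m_\pi$. Except in the numerical applications we use units with $\mu=1$. The letters $c$ and $C$ denote positive constants independent of $\alpha$, $L$, $\rho$ and $\Gamma$.

We consider an ideal experiment, whose events form a Poisson process with density $L\,d\sigma/dt$ on the whole range $x>0$. Two amplitudes are compared through

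$$h^2=\pi\int_0^\infty\big(|F_+|-|F_-|\big)^2dx . \tag{2.5}$$

The Hellinger affinity of the two processes is $e^{-Lh^2/2}$, so their total variation distance $D$ obeys

$$D^2\le1-e^{-Lh^2}\le Lh^2 . \tag{2.6}$$

By Le Cam's argument [14], every test between the two amplitudes has average error probability at least $(1-D)/2$. Likewise, every estimate $\kappa_{\rm est}$ has

$$\big\langle|\kappa_{\rm est}-\kappa|\big\rangle\ge\tfrac12\,|\kappa_+-\kappa_-|\,(1-D) \tag{2.7}$$

for at least one of them. Limited acceptance, binning and finite resolution can only reduce $D$.

### B. Change of the phase

Let $k(b)$ be a complex kernel with $\int k\,d^2b=0$ and $\|k\|\equiv\int|k|e^b\,d^2b<\infty$. Multiplying $F$ by $1+\hat k$ adds the convolution $k*(e^{i\chi}S)$ to $e^{i\chi}S$. We split this addition as

$$e^{-i\chi}\,k*(e^{i\chi}S)=X+W , \tag{2.8}$$

where $X$ has short range and $W$ is square integrable. We include only $X$ in the nuclear profile, setting $\tilde\Gamma=\Gamma-X$. Then Eq. (2.4) gives exactly

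$$\tilde F=(1+\hat k)F+\mathcal T\big[e^{i\chi}W\big]. \tag{2.9}$$

One might expect a long-range remainder $W$ of order $\alpha$. However, $\ln b$ is harmonic in the plane, so the term of order $\alpha$ has short range and can be placed in $X$. The remainder is then of order $\alpha^2/b^2$. This gives our first result, proved in Appendix 1.

**Result 1.** *Let $\psi=\hat k_0$, where $k_0$ is real, $\int k_0\,d^2b=0$ and $\|k_0\|<\infty$. Put $\delta=e^{\|k_0\|}-1$. For every profile with $|\Gamma|\le Me^{-b}$ there is a profile $\tilde\Gamma$ such that*

$$|\tilde\Gamma-\Gamma|\le C\delta e^{-b},\qquad \tilde F^N=e^{i\psi(x)}F^N+O(\alpha\delta),\qquad h\le C\alpha^2\delta . \tag{2.10}$$

*The middle estimate is uniform in $x\ge0$ and holds also for the first derivative. The new profile is unitary if $1-|S|\ge C\delta e^{-b}$.*

Thus a fixed change of this kind in the shape of the phase is invisible unless $L\gtrsim\alpha^{-4}$.

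Sharper bounds come from a symmetric pair. Take the split (2.8) for a real kernel $k_0$, and for real $\lambda$ put $\Gamma_\pm=\Gamma\mp i\lambda X$. Then

$$F_\pm=(1\pm i\lambda\hat k_0)F\pm E,\qquad E=i\lambda\,\mathcal T\big[e^{i\chi}W\big]. \tag{2.11}$$

It follows that $|F_+|^2-|F_-|^2=4\,{\rm Re}(F^*E)$ and $|F_+|+|F_-|\ge2|F|$. Hence

$$\big||F_+|-|F_-|\big|\le\frac{2|{\rm Re}(F^*E)|}{|F|}\le2|E|,\qquad h\le2|\lambda|\,\|W\|_2 . \tag{2.12}$$

At a zero of $F$ the difference $|F_+|-|F_-|$ vanishes.

### C. The attainable precision

Let $\mathcal A(r)$ be the set of profiles satisfying

$$|1-\Gamma|\le1,\qquad|\Gamma|\le Me^{-b},\qquad\sigma\ge\pi,\qquad r/2\le|\rho|\le2r .$$

For $\mu=2m_\pi$ the third condition means that $\sigma$ exceeds about 16 mb. The best error that any analysis can guarantee is

$$\mathcal E=\inf_{\kappa_{\rm est}}\ \sup_{\Gamma\in\mathcal A(r)}\big\langle|\kappa_{\rm est}-\kappa|\big\rangle .$$

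**Result 2.** *Fix any $p>0$, on which the constants may depend. Put*

$$\varepsilon=\frac1{\alpha^2\sqrt{L(r^2+\alpha)}},\qquad\ell=\ln\frac1\alpha .$$

*For all sufficiently small $\alpha$, all $\alpha\le r\le1$ and all $1\le L\le\alpha^{-p}$,*

$$c\,\ell^{-14}\min\{1,\varepsilon+\alpha\}\ \le\ \mathcal E\ \le\ C\,\ell^{18}\min\{1,\varepsilon+\alpha\}. \tag{2.13}$$

*Both bounds hold whether or not the normalization $L$ is known.*

The lower bound is proved in Appendices 2 and 3, and the upper bound in Appendix 4. Up to logarithms there are three regimes.

1. For $L\lesssim\alpha^{-4}/(\rho^2+\alpha)$, the data do not reduce the order of the worst-case error.
2. At larger $L$ the error is $\varepsilon$, and falls as $L^{-1/2}$.
3. The error stops falling at order $\alpha$. The Coulomb correction at small $|t|$ involves the nuclear amplitude at large $|t|$, where the data do not fix its phase.

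For comparison, the same method determines $\sigma$ and $\rho$ with errors at most $C\ell^{18}[(\alpha L)^{-1/2}+\alpha]$. The slope therefore needs at least three more powers of $1/\alpha$ in luminosity than these two parameters.

## III. Analysis at ISR and LHC energies

### A. pp scattering at $\sqrt s=$ 44.7, 52.8 and 62.5 GeV

The transformation of Sec. II B predicts the direction of the valley found in Ref. [8]. That work writes $F=-2\eta\hat fe^{i\alpha\Phi}/x+F^N$, with real $\Phi$. Multiply by $1+i\lambda x$ at fixed $\Phi$. To first order in $\lambda$, and neglecting $\alpha^2$, this amounts to

$$\delta F^N=i\lambda xF^N-2i\eta\lambda\hat f .$$

Keeping the leading term for each parameter, we obtain

$$\rho\,\delta B_R=2\lambda,\qquad\delta B_I=-\rho^2\,\delta B_R,\qquad\delta\sigma=-4\pi\eta\rho\,\delta B_R . \tag{3.1}$$

The second relation keeps the observed slope constant. The third is the Coulomb compensation.

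Ref. [8] reports a fit with free $B_R$ and a fit with $B_R=2B_I$ at each of three ISR energies. Table I compares the differences between these published fits with Eq. (3.1).

**Table I.** Shifts between the two fits of Ref. [8]. Slopes are in ${\rm GeV}^{-2}$ and $\sigma$ is in mb.

| $\sqrt s$ (GeV) | $\rho$ | $\delta B_R$ | $\delta\sigma$, fits | $\delta\sigma$, Eq. (3.1) | $\delta B_I$, fits | $\delta B_I$, Eq. (3.1) |
|---|---|---|---|---|---|---|
| 44.7 | 0.0543 | 9.75 | −0.020 | −0.019 | −0.033 | −0.029 |
| 52.8 | 0.0799 | 12.58 | −0.033 | −0.036 | −0.067 | −0.080 |
| 62.5 | 0.0867 | 12.56 | −0.034 | −0.039 | −0.069 | −0.094 |

The agreement worsens as the fitted interval grows, since a pure exponential cannot follow the transformation far from the origin. For p$\bar{\rm p}$ at 541 GeV with fixed normalization, Eq. (3.1) gives the observed signs, including the reversal of $\delta\sigma$, but the magnitudes only within a factor of about two. This comparison is an illustration and is not used in the proofs.

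### B. pp scattering at $\sqrt s=13$ TeV

We now give explicit constants at the physical value of $\alpha$. Take

$$\Gamma=(1-i\rho)g,\qquad g=1.1\,e^{-b^2/2B},\qquad B=20\ {\rm GeV}^{-2},\qquad\rho=0.1 . \tag{3.2}$$

This profile has forward parameters close to the measured ones. It is not meant to describe the dip.

We use the pair (2.11) with $\hat k_0=x$, that is, with the operator $-\nabla^2$ in place of the convolution. Define

$$\mathcal D=e^{-i\chi}\nabla^2(e^{i\chi}S)=\nabla^2S+2i\chi'S'+(i\nabla^2\chi-\chi'^2)S ,$$

and, with $R=30\ {\rm GeV}^{-1}$,

$$\Gamma_\pm=\Gamma\pm i\lambda\mathcal D\quad(b\le R),\qquad\Gamma_\pm=\Gamma\quad(b>R). \tag{3.3}$$

**Result 3.** *For $|\lambda|\le2\ {\rm GeV}^{-2}$, both profiles (3.3) are unitary at every $b$. With all quantities in GeV units, their nuclear amplitudes are*

$$F^N_\pm=22\,(0.1+i)(1\pm i\lambda x)\,e^{-10x}\pm\lambda Z(x),\qquad|Z|<0.05,\quad|Z'|<0.45 . \tag{3.4}$$

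*To all orders in $\alpha$, their cross sections satisfy*

$$h^2\le1.005\times\frac{64\pi\alpha^4\lambda^2}{R^2}<0.25\,(\lambda\ {\rm GeV}^2)^2\ {\rm pb}. \tag{3.5}$$

The proof is in Appendix 5. Table II lists the consequences of Eq. (3.4) for $\lambda=1\ {\rm GeV}^{-2}$.

**Table II.** The two amplitudes for $\lambda=1\ {\rm GeV}^{-2}$. The ranges are strict bounds. Slopes are in ${\rm GeV}^{-2}$.

| | $\sigma$ (mb) | $\rho$ | $B_I$ | $B_R$ | zero of ${\rm Re}F^N$ |
|---|---|---|---|---|---|
| $F_+$ | $107.7\pm0.3$ | $0.100\pm0.003$ | $19.8\pm0.1$ | $40\pm1.5$ | between 0.09 and 0.11 ${\rm GeV}^2$ |
| $F_-$ | $107.7\pm0.3$ | $0.100\pm0.003$ | $20.2\pm0.1$ | $0\pm0.5$ | none below 0.5 ${\rm GeV}^2$ |

The ATLAS measurement in the interference region used $340\ \mu{\rm b}^{-1}$ [16]. At this luminosity Eq. (2.6) gives $D<0.01$. Even with a perfect detector, every test between the two rows of Table II is wrong with average probability above 49%. Every estimate of $B_R$ has a mean error above $18\ {\rm GeV}^{-2}$ for one of the rows.

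An error probability of 5% requires $D\ge0.9$. This implies $Lh^2\ge1.66$, and so $L>6\ {\rm pb}^{-1}$.

## IV. Remarks and conclusions

The indeterminacy of $B_R$ observed in Ref. [8] reflects an approximate symmetry of Coulomb interference, broken only at order $\alpha^2$. Eq. (2.13) gives the resulting limit on precision up to logarithms. Eq. (3.5) shows that the limit is severe at the physical value of $\alpha$.

Nothing here contradicts Martin's theorem or the fits of Refs. [9, 10]. Our results indicate that the small errors quoted for the real slope and the real zero rest on the assumed analytical forms. Independent information could come from dispersion relations, or from relating pp to p$\bar{\rm p}$, since the compensating term in Eq. (3.1) changes sign between them. Our bounds concern one reaction at one energy and do not cover these possibilities.

We have worked with the spinless eikonal amplitude (2.4), without radiative corrections or inelastic intermediate states. The powers of $\ell$ in Eq. (2.13) have not been optimized. The method of Appendix 4 uses events down to $t=0$ and is not proposed for practical fits. Its purpose is to show that the dependence on $\alpha$, $\rho$ and $L$ in the lower bound cannot be improved beyond logarithms.

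## Appendix: The calculation of the bounds

From Eq. (2.3) and $\mu<\Lambda$ we have

$$|u'|\le\frac C{1+b},\qquad f\le Ce^{-b},\qquad0\le v\le Ce^{-b}\ln(2+1/b).$$

We also need the decomposition $F=F^P+H$, where

$$F^P=-\mathcal T\big[(b/b_0)^{2i\eta}\big]=-\frac{2\eta}x\Big(\frac xa\Big)^{-i\eta},\qquad H=\mathcal T\big[(b/b_0)^{2i\eta}-e^{i\chi}S\big]. \tag{A1}$$

The first expression is the usual amplitude for point charges [3], with $a^{i\eta}=(2/b_0)^{2i\eta}(i\eta)!/(-i\eta)!$. Any $a>0$ can be obtained by a choice of $b_0$, with $\ln a=-2\ln b_0+O(1)$.

The difference $H-F^N$ is the transform of $(b/b_0)^{2i\eta}(1-e^{i\eta v})+(e^{i\chi}-1)\Gamma$. Since $|J_0(b\sqrt x)|\le e^{b\sqrt{|x|}}$, both $H$ and $F^N$ are analytic in $|x|<1$. For complex $|x|\le1/2$, and also for all $x\ge0$,

$$|H|\le C,\qquad|H-F^N|\le C\alpha(1+|\ln b_0|). \tag{A2}$$

In Appendices 1–3 we take $b_0=1$.

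### 1. The short-range part and the remainder

Put $\theta=\chi(|\mathbf b-\mathbf y|)-\chi(b)$. Because $\int k\,d^2y=0$, Eq. (2.8) holds with

$$X=-\int k(y)\,e^{i\theta}\,\Gamma(|\mathbf b-\mathbf y|)\,d^2y+i\,k*\chi,\qquad W=\int k(y)\,(e^{i\theta}-1-i\theta)\,d^2y . \tag{A3}$$

The average of $\ln|\mathbf b-\mathbf y|$ over the direction of $\mathbf y$ is $\ln\max(b,y)$. Therefore

$$(k*\ln)(b)=\int_{y>b}k(y)\ln(y/b)\,d^2y .$$

Using $b\ln(y/b)\le y-b$, we find $\|k*\ln\|\le2\pi\|k\|$. Since $k*\chi=2\eta\,f*(k*\ln)$, it follows that

$$|k*\chi|\le C\alpha\|k\|e^{-b},\qquad|X|\le C\|k\|e^{-b}. \tag{A4}$$

Integrating $\nabla u$ along the segment from $\mathbf b$ to $\mathbf b-\mathbf y$ gives both $|\theta|\le C\alpha y$ and $|\theta|\le C\alpha y(1+y)/(1+b)$. The second inequality yields

$$|W|\le\frac{C\alpha^2\|k\|}{(1+b)^2}. \tag{A5}$$

The first, together with Eq. (A4), yields

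$$\int(1+b^2)\,|X+k*\Gamma|\,d^2b\le C\alpha\|k\| .$$

Consequently

$$\tilde F^N=(1+\hat k)F^N+O(\alpha\|k\|), \tag{A6}$$

uniformly in $x\ge0$, and the same holds for the first derivative.

To prove Result 1, take $k=\sum_{m\ge1}(ik_0)^{*m}/m!$, a series of convolution powers. Then $1+\hat k=e^{i\psi}$ and $\|k\|\le\delta$. Eqs. (2.1) and (2.9) give $h\le\|W\|_2$, and Eqs. (A4)–(A6) give Eq. (2.10). The statement on unitarity follows from $|\tilde S|\le|S|+|X|$.

### 2. The lower bound of order $\varepsilon$

Take

$$\Gamma_0=\tfrac12(1-ir)e^{-b},\qquad F^N=\tfrac12(r+i)(1+x)^{-3/2}.$$

This profile has $\sigma=2\pi$ and $\rho=r$. It satisfies $|\Gamma_0|\le0.71e^{-b}$ and $|1-\Gamma_0|\le1-e^{-b}/4$.

Form the pair (2.11) with $\hat k_0=xe^{-x}$. By Eqs. (A4) and (A6), and since $r\ge\alpha$, both members belong to $\mathcal A(r)$ when $0<\lambda\le c$. Moreover

$$\kappa_+-\kappa_-=4\lambda+O(\alpha\lambda). \tag{A7}$$

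Expanding Eq. (A3) one order further gives

$$e^{i\chi}W=-\tfrac12\alpha^2\omega+O\Big(\frac{\alpha^3\ln(2+b)}{(1+b)^2}\Big),\qquad\omega=\int k_0(y)\big[u(|\mathbf b-\mathbf y|)-u(b)\big]^2d^2y .$$

Thus $E=\tfrac12\lambda\alpha^2E_0$, up to a term with $L^2$ norm $O(\lambda\alpha^3)$. Here $E_0=\hat\omega/2\pi$ is real.

Since $|u'|$ and $|\nabla^2u|$ are at most $C/(1+b)$, both $|\omega|$ and $|\nabla^2\omega|$ are at most $C/(1+b)^2$. Using $|J_0(z)|\le\min(1,z^{-1/2})$ and Eq. (2.1), we get

$$|E_0|\le C\ln(2+1/x),\qquad\int_0^\infty(1+x^2)E_0^2\,dx\le C .$$

By Eqs. (A1) and (A2), $|F-F^N|\le C\alpha(1+1/x)$. The inequality $\big|F/|F|-F^N/|F^N|\big|\le2|F-F^N|/|F^N|$ then gives

$$\frac{|{\rm Re}F|}{|F|}\le r+\min\big\{1,\ C\alpha(1+1/x)(1+x)^{3/2}\big\}.$$

The square of the minimum is at most $C\min(1,\alpha^2/x^2)$ for $x\le1$, and at most $C\alpha x^{3/2}$ for $x\ge1$. The first inequality in Eq. (2.12) now gives

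$$h^2\le C\lambda^2\alpha^4\,(r^2+\alpha\ell^2).$$

Choose $\lambda=c\min(1,\varepsilon/\ell)$, with $c$ so small that $Lh^2\le1/4$. Eqs. (2.6), (2.7) and (A7) imply

$$\mathcal E\ge c\min(1,\varepsilon/\ell). \tag{A8}$$

### 3. The lower bound of order $\alpha$

Let $n=\lceil p\log_2(1/\alpha)\rceil+3$, so that $2^{-n}\le1/L$ and $n\le C\ell$. Define $k_n=P_n(2b^2-1)$ for $b\le1$ and $k_n=0$ otherwise, where $P_n$ is the Legendre polynomial. Then

$$|k_n|\le1,\qquad\int b^{2m}k_n\,d^2b=0\quad(0\le m<n),\qquad\hat k_n=2\pi(-1)^n\frac{J_{2n+1}(q)}q .$$

Take $\Gamma=\Gamma_0+i\tau k_n$, with $\tau=\pm1/30$. This profile has the same $\sigma$, $\rho$ and $\kappa$ as $\Gamma_0$. It satisfies both pointwise conditions of $\mathcal A(r)$ with a margin of at least $0.15e^{-b}$.

For the kernel $k_n$ we use a different split in Eq. (2.8). Put

$$W_1=e^{-i\chi}\,k_n*b^{2i\eta}\quad(b>2),\qquad W_1=0\quad(b\le2),\qquad X_1=X+W-W_1 .$$

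For $b>2$ we have $k_n*\ln=0$, and hence

$$W-W_1=\int k_n(y)\big[e^{i\theta}(1-e^{-i\eta v})-i\eta v\big]d^2y,\qquad v=v(|\mathbf b-\mathbf y|).$$

This formula, with Eq. (A5) for $b\le2$, shows that $X_1=X+O(\alpha^2e^{-b})$. The profiles $\Gamma_\pm=\Gamma\mp i\lambda X_1$ therefore belong to $\mathcal A(r)$ for a small constant $\lambda$.

For $y<b$, the angular average of $|\mathbf b-\mathbf y|^{2i\eta}$ is

$$b^{2i\eta}\sum_{m\ge0}\binom{i\eta}{m}^2(y/b)^{2m},$$

and the coefficients have modulus at most 1. The terms with $m<n$ vanish on integration against $k_n$, so $|W_1|\le Cb^{-2n}$. By Eq. (2.12), $h\le C\lambda4^{-n}$. Thus $Lh^2\le1/4$ if $\lambda$ is a sufficiently small constant.

It remains to calculate $\kappa_+-\kappa_-$. From Eq. (A3),

$$X_1=-k_n*\Gamma-i\eta\,k_n*(u\Gamma)+i\eta\,k_n*u+i\eta\,u\,(k_n*\Gamma)+O(\alpha^2e^{-b}).$$

The transforms of the first three terms are $O(x^{n-1})$. These terms therefore do not contribute to the two moments in Eq. (2.2). Writing $I_m=\int b^{2m}u\,(k_n*\Gamma)\,d^2b$ and using ${\rm Re}\int\Gamma\,d^2b=\pi$, we find

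$$\kappa_+-\kappa_-=-\frac{\lambda\eta}\pi\big({\rm Im}\,I_1+2\kappa\,{\rm Re}\,I_0\big)+O(\lambda\alpha^2).$$

The bracket has the form $A+\tau K$, where $A$ does not depend on $\tau$ and

$$K=\int b^2u\,(k_n*k_n)\,d^2b=\frac1\pi\int\hat k_n^2\ \nabla_q^2\Big(\frac{\hat f}{q^2}\Big)\,d^2q .$$

The second form follows from Parseval's formula and integration by parts. There is no contribution from $q=0$, because $\hat k_n^2=O(q^{4n})$. Since $\hat f$ is decreasing and convex in $x$,

$$\nabla_q^2(\hat f/x)=4\big(\hat f''-\hat f'/x+\hat f/x^2\big)\ge4\hat f/x^2\ge c(1+q)^{-12}.$$

Let $\nu=2n+1$. It is known [17] that $J_\nu(\nu)\ge c\nu^{-1/3}$ and that $J_\nu(q)$ increases for $0<q<\sqrt{\nu(\nu+2)}$. The interval $\nu\le q\le\nu+1/2$ alone then gives $K\ge cn^{-14}$.

For one of the two signs of $\tau$ we have $|A+\tau K|\ge K/30$. The term $O(\alpha^2)$ is negligible because $\alpha\ell^{14}\to0$. Eq. (2.7) yields

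$$\mathcal E\ge c\,\alpha\,\ell^{-14}. \tag{A9}$$

Eqs. (A8) and (A9) prove the lower bound in Eq. (2.13).

### 4. The upper bound

*Normalization.* Let $\mathcal N(x)$ be the number of events with $x<|t|<1$. By Eq. (A1) and the law of large numbers, $x\mathcal N(x)\to4\pi\alpha^2L$ almost surely as $x\to0$. We may therefore treat $L$ as known.

*Form of the cross section.* Let $\alpha\le a\le1/4$ in Eq. (A1). Write $H=U+iV$, where $U=\sum U_mx^m$ and $V=\sum V_mx^m$ have real coefficients. Define

$$e_0(y)=1,\qquad e_1(y)=\frac{\sin(\eta\ln y)}\eta,\qquad e_2(y)=\frac{1-\cos(\eta\ln y)}{\eta^2}.$$

Then, exactly,

$$Y(x)\equiv x|F|^2-\frac{4\eta^2}x=\sum_{j=0}^2A_j(x)\,e_j(x/a),$$

$$A_0=x(U^2+V^2)-4\eta U,\qquad A_1=4\eta^2V,\qquad A_2=4\eta^3U . \tag{A10}$$

By Eq. (A2), the Taylor coefficients $A_{jm}$ of $A_j$ satisfy $|A_{jm}|\le C2^m$.

*Weights.* Take $n$ as in Appendix 3 and fix $j,l\in\{0,1,2\}$. We construct a real function $w$ on $(0,1)$ such that

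$$\int_0^1w(y)\,y^me_{j'}(y)\,dy=\delta_{jj'}\delta_{lm}\quad(0\le m\le n,\ j'=0,1,2),\qquad\|w\|_{L^2}\le Cn^{18}. \tag{A11}$$

Put

$$\beta(z)=\prod_{\substack{0\le m\le n\\ m\ne l}}\ \prod_{d=0,\pm1}\frac{z-m-id\eta}{z+m+1-id\eta}.$$

Let $\Pi(z)$ be the polynomial of degree at most two that agrees with $(z+1)^3(z-l)^j/\beta(z)$ at $z=l$ and $z=l\pm i\eta$.

The rational function $\phi=\beta\,\Pi/(z+1)^3$ is real on the real axis, vanishes at infinity, and has its poles in ${\rm Re}\,z\le-1$. By partial fractions, $\phi(z)=\int_0^1w(y)y^zdy$ with $w$ real and square integrable.

For $j'=0,1,2$ the integrals in Eq. (A11) are

$$\phi(m),\qquad\frac{\phi(m+i\eta)-\phi(m-i\eta)}{2i\eta},\qquad\frac{2\phi(m)-\phi(m+i\eta)-\phi(m-i\eta)}{2\eta^2}.$$

They have the required values by construction.

On the line ${\rm Re}\,z=-1/2$ we have $|\beta|=1$. The Plancherel formula for the Mellin transform then bounds $\|w\|_{L^2}$ by a constant times the largest coefficient of $\Pi$. Hermite's interpolation formula bounds this coefficient, uniformly for $\alpha\le1/4$, by $C\max|1/\beta|$ on the circle $|z-l|=1/2$.

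On this circle the factors of $1/\beta$ with $m<3$ are bounded. Each factor with $m\ge3$ has squared modulus

$$1+\frac{(2m+1)(2\,{\rm Re}\,z+1)}{|z-m-id\eta|^2}\le1+\frac{12}m+O(m^{-2}).$$

Hence $|1/\beta|\le Cn^{18}$, which completes Eq. (A11).

*Estimates of the coefficients.* Let $dN$ be the counting measure of the events. We estimate $A_{jl}$ by

$$a^{-l-1}\int_0^aw(x/a)\Big[\frac{x\,dN(x)}{\pi L}-\frac{4\eta^2}x\,dx\Big],$$

where the integral converges in mean square at $x=0$. Its mean is $a^{-l}\int_0^1w(y)Y(ay)\,dy$. By Eq. (A11), only the terms with $m>n$ contribute to the bias, which is at most $Cn^{18}a^{-l}(2a)^{n+1}$. Since $x|F|\le Ca$ for $x\le a$, the variance is

$$\frac{a^{-2l-2}}{\pi L}\int_0^aw(x/a)^2x^2|F|^2dx\le\frac{Cn^{36}a^{1-2l}}L .$$

Recalling that $2a\le1/2$ and $2^{-n}\le1/L$, the root mean square error of the estimate is at most

$$C\gamma\,a^{1/2-l},\qquad\gamma=\ell^{18}L^{-1/2}. \tag{A12}$$

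Below, every estimate of a coefficient $U_m$ or $V_m$ is replaced by the nearest value in its allowed bounded range. This at most doubles its error, and makes the errors of products proportional to those of the factors. In particular $V_0\ge1/8$, by Eq. (A2) and $\sigma\ge\pi$.

*The case $r\le\sqrt\alpha$.* Take $a=\alpha$. Eq. (A10) gives

$$U_0=-\frac{A_{00}}{4\eta},\qquad V_0=\frac{A_{10}}{4\eta^2},\qquad U_1=\frac{U_0^2+V_0^2-A_{01}}{4\eta}.$$

By Eq. (A12), the errors are at most $C\gamma\alpha^{-1/2}$, $C\gamma\alpha^{-3/2}$ and $C\gamma\alpha^{-5/2}$, respectively.

*The case $r>\sqrt\alpha$.* Take $a=1/4$. Now $|U_0|\ge r/16$. We use the same formulas for $U_0$ and $V_0$, together with

$$V_1=\frac{A_{11}}{4\eta^2},\qquad2U_0U_1=A_{02}+\frac{A_{22}}{\eta^2}-2V_0V_1 .$$

The errors of $U_0$, $V_0$, $V_1$ and $U_0U_1$ are at most $C\gamma/\alpha^2$. The error of $U_1$ is therefore at most $C\gamma/(\alpha^2r)$.

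In both cases we estimate $-2U_1/V_0$ with error at most $C\ell^{18}\varepsilon$. By Eq. (A2) and Cauchy's inequality, this quantity differs from $\kappa$ by at most $C\alpha\ell$. Since also $|\kappa|\le C$ on $\mathcal A(r)$, the upper bound in Eq. (2.13) follows.

The statement about $\sigma$ and $\rho$ in Sec. II C follows on taking $a=\alpha$ and using the estimate of $U_0$ together with $V_0^2=A_{01}-U_0^2+O(\alpha)$.

### 5. The explicit pair

Here we use GeV units and put $y=b^2/40$, so that $b\le R$ means $y\le22.5$. We have $\Gamma'=-(b/B)\Gamma$ and $\nabla^2\Gamma=\xi\Gamma$, with $\xi=(y-1)/10$. From $Q\le\min(1,\Lambda^2b^2/12)$ and $f\le f(0)=\Lambda^2/12\pi$,

$$|\chi'|\le\frac{2\alpha}b,\qquad\chi'^2\le\frac{\alpha^2\Lambda^2}3<1.3\times10^{-5},\qquad|\nabla^2\chi|\le\frac{\alpha\Lambda^2}3<1.8\times10^{-3}.$$

At $b=R$ we have $g\simeq1.86\times10^{-10}$. The elementary bound $K_3\le K_{7/2}$ gives $|\nabla^2\chi|<1.2\times10^{-11}$ there.

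The function $f$ is a positive mixture of Gaussians, because $\hat f=\frac16\int_0^\infty z^3e^{-z(1+x/\Lambda^2)}dz$. Hence $f/g$ is convex in $b^2$. Its values at the two end points then show that

$$|\nabla^2\chi|\le0.07\,g\qquad(b\le R).$$

*Unitarity.* The condition is $|\Gamma_\pm|^2\le2\,{\rm Re}\,\Gamma_\pm$. For $b>R$ it holds because $(1+\rho^2)g<2$. For $b\le R$, Eq. (3.3) reads $\Gamma_\pm=g\zeta\mp i\lambda\chi'^2$, where

$$\zeta=(1-i\rho)\Big[1\mp i\lambda\xi\mp\frac{2\lambda\chi'b}B\pm\lambda\nabla^2\chi\pm i\lambda\chi'^2\Big]\mp\frac{\lambda\nabla^2\chi}g .$$

For $|\lambda|\le2$, the bounds above give $|\zeta-(1-i\rho)(1\mp i\lambda\xi)|\le0.15$. It suffices to verify

$$\Big(\sqrt g\,|\zeta|+\frac{2\chi'^2}{\sqrt g}\Big)^2\le2\,{\rm Re}\,\zeta .$$

For $y\le2$ we have $|\xi|\le0.1$, $|\zeta|\le1.18$ and $0.38\le\sqrt g\le1.05$. The left side is below 1.55 and the right side is at least 1.66.

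For $2\le y\le22.5$ we have

$$\sqrt g\,|\zeta|\le1.05\,e^{-y/2}(0.96+0.201y)\le0.53,\qquad\frac{2\chi'^2}{\sqrt g}\le\frac{\alpha^2e^{y/2}}{5y}\le0.04 .$$

The left side is below 0.33, and the right side is at least $2(1-0.43-0.15)=0.84$.

*Nuclear amplitudes.* The terms $\Gamma\mp i\lambda\nabla^2\Gamma$ produce the first part of Eq. (3.4). The remainder is $Z=\mathcal Tz_1$, where

$$z_1=2\chi'\Gamma'-(\nabla^2\chi+i\chi'^2)S\quad(b\le R),\qquad z_1=i\nabla^2\Gamma\quad(b>R).$$

We use $|Z|\le\int b\,|z_1|\,db$ and $|Z'|\le\frac14\int b^3|z_1|\,db$. With $|S|\le1$ and $|\Gamma(0)|<1.106$, these give

$$|Z|\le4\alpha|\Gamma(0)|+2\alpha+2\alpha^2\Big(1+\ln\frac{\Lambda^2R^2}{12}\Big)+10^{-5}<0.05,$$

$$|Z'|\le2\alpha B|\Gamma(0)|+\frac{8\alpha}{\Lambda^2}+\frac{\alpha^2R^2}2+10^{-5}<0.45 .$$

In each line the last term bounds the contribution from $b>R$.

*Cross sections.* In this construction $W=0$ for $b\le R$ and $W=-\mathcal D$ for $b>R$. The term $\chi'^2S$ of $\mathcal D$ is at most $4\alpha^2/b^2$ in modulus.

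The other terms are bounded by $|\nabla^2\Gamma|+4\alpha|\Gamma|/B+|\nabla^2\chi|$. At $b=R$ this is less than $4.3\times10^{-10}$, which is below $0.002\times4\alpha^2/R^2$. With $K_3$ again replaced by $K_{7/2}$, this bound multiplied by $b^2$ decreases for $b>R$. Therefore

$$|W|\le1.002\,\frac{4\alpha^2}{b^2},\qquad\|W\|_2^2\le1.005\,\frac{16\pi\alpha^4}{R^2}.$$

Eq. (2.12) now gives Eq. (3.5), since $64\pi\alpha^4/900=6.34\times10^{-10}$ and $1\ {\rm GeV}^{-2}=3.894\times10^8$ pb.
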